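\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\newsection}[1]
{\subsection{#1}\setcounter{theorem}{0}\setcounter{equation}{0}\par\noindent}
\renewcommand{\thesubsection}{\arabic{subsection}}
\renewcommand{\theequation}{\arabic{subsection}.\arabic{equation}}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\arabic{subsection}.\arabic{theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{{\mathcal K}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cd}{{\,\cdot\,}}
\newcommand{\ext}{{\R^3\backslash\K}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Null-form wave equations exterior to rough obstacles]
{Global existence and nonexistence for null-form wave equations exterior to rough obstacles}
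\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\newsection{Introduction}
In this article we ask how much of the small data theory for null-form wave
equations in exterior domains survives when the obstacle is not smooth. The answer
has two parts. The null condition, which gives global existence outside of every
smooth convex body, fails to do so outside of every convex polyhedron. If, however,
the system comes from a Lagrangian, as the wave map system does, then global
existence holds outside of every compact star-shaped set, with no regularity
assumption of any kind.

To be precise, let $\K\subset\{|x|<1\}$ be a compact subset of $\R^3$. For
$u=(u^1,\dots,u^q)$ we consider
\begin{equation}\label{main}
\begin{cases}
\Box u=F(u,u'),\quad (t,x)\in\R_+\times\ext,\\
u(t,\cd)\in H^1_0(\ext),\\
u(0,\cd)=f,\quad \partial_tu(0,\cd)=g.
\end{cases}
\end{equation}
Here $\Box=\partial_t^2-\Delta$ and $u'=(\partial_0u,\dots,\partial_3u)$, with
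$\partial_0=\partial_t$. Each component of $F$ is a linear combination, with
coefficients that are smooth functions of $u$, of the null forms
\[Q_0(u^I,u^J)=\partial_tu^I\partial_tu^J-\nabla u^I\cdot\nabla u^J,\qquad
Q_{\alpha\beta}(u^I,u^J)=\partial_\alpha u^I\partial_\beta u^J-\partial_\beta u^I\partial_\alpha u^J.\]
Repeated indices are summed. We take the data in $C_0^\infty(\ext)$, so that no
compatibility conditions arise. A {\em finite energy solution} on $[0,T]$ is a
distributional solution in $C([0,T];H^1_0)\cap C^1([0,T];L^2)$. We call it
{\em strong} if, in addition, $u\in C^3([0,T];H^1_0)$ and
$\partial_tu\in L^\infty([0,T]\times\ext)$.

Without an obstacle, small solutions are global by the theorems of Christodoulou
\cite{Ch} and Klainerman \cite{Kl}. Keel, Smith, and Sogge obtained exterior
analogs for strictly convex obstacles \cite{KSS1} and for star-shaped ones
\cite{KSS2}. Obstacles for which the local energy decays exponentially with a loss
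of derivatives were treated in \cite{MS1} and \cite{MNS}. Other proofs appear in
\cite{MS2}, \cite{KK}, and \cite{LNS}, and wave maps in two dimensions are studied
in \cite{HYY}. In all of these works the boundary is smooth. Smoothness is used to
control spatial derivatives up to the boundary and, in particular, to bound $u'$.
Near an edge of a cube, by contrast, the gradient of a linear wave is typically as
large as the distance to the edge raised to the power $-1/3$. Local existence is
known for certain quasilinear problems in planar domains with convex corners, where
the gradient stays bounded; see, e.g., \cite{Go} and \cite{FXX}. To our knowledge,
it has been open whether \eqref{main} is globally solvable outside of even a single
polyhedron.

Our first result is that in general it is not.

\begin{theorem}\label{thm1}
Let $\K$ be any convex polyhedron with nonempty interior, and consider the system
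\begin{equation}\label{bad}
\Box u^1=0,\qquad \Box u^2=Q_{01}(u^1,u^2),\qquad \Box u^3=-Q_{01}(u^1,u^3).
\end{equation}
There are $T<\infty$ and $g\in C_0^\infty(\ext)$ so that, for every $0<\e\le1$, the
Dirichlet problem for \eqref{bad} with data $(0,\e g)$ has no finite energy
solution on $[0,T]$.
\end{theorem}

Some structure beyond the null condition is therefore needed. We say that
\eqref{main} is {\em variational} if it is the Euler--Lagrange system, solved for
$\Box u$, of a Lagrangian
\begin{equation}\label{lagr}
L(u,u')=\tfrac12G_{IJ}(u)Q_0(u^I,u^J)+B^{\alpha\beta}_{IJ}(u)Q_{\alpha\beta}(u^I,u^J),
\end{equation}
where $G$ and $B$ are smooth and $G$ is symmetric and positive definite. Every such
Lagrangian leads to a nonlinearity of the form described above. The case $B=0$ is
that of wave maps into an arbitrary Riemannian manifold which send the obstacle to a
point. Another example, to be compared with \eqref{bad}, is
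$\Box u^I=\epsilon_{IJK}Q_{01}(u^J,u^K)$.

The obstacle will enter only through the decay of linear waves. Let $H$ be supported
in $[0,1]\times\{|x|\le4\}$, and let $w$ be the finite energy solution of the
Dirichlet problem for $\Box w=H$ that vanishes for $t<0$. We require that, for some
$0<a<1/2$, some integer $D\ge0$, and all such $H$,
\begin{equation}\label{LD}
\|w(t,\cd)\|_{L^2(\{|x|<6\})}\le C_0\la t\ra^{-1-a}\|\partial_t^DH\|_{L^2(\R\times\R^3)},
\qquad t\ge0.
\end{equation}
As we shall check, every compact set that is star-shaped with respect to the origin
satisfies \eqref{LD} for all such $a$, with $D=0$ and an absolute constant $C_0$.

The following is our main theorem.

\begin{theorem}\label{thm2}
Let $\K$ be any compact set that is star-shaped with respect to the origin or, more
generally, that satisfies \eqref{LD}. Assume that \eqref{main} is variational, and
fix $R>0$. There are $\e_0>0$ and an integer $N$ with the following property. If
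$f,g\in C_0^\infty(\ext)$ are supported in $\{|x|\le R\}$ and
\begin{equation}\label{data}
\|f\|_{H^{N+1}(\R^3)}+\|g\|_{H^N(\R^3)}\le\e\le\e_0,
\end{equation}
then \eqref{main} has a unique global strong solution. This solution belongs to
$C^2(\R_+\times\ext)$ and satisfies
\begin{equation}\label{decay}
|u(t,x)|+|\partial_tu(t,x)|\le C\e\la t+|x|\ra^{-1}\la t-|x|\ra^{-a}.
\end{equation}
The constants $\e_0$, $N$, and $C$ depend only on $L$, $R$, $a$, $D$, and $C_0$. In
particular, they can be chosen uniformly over all star-shaped obstacles.
\end{theorem}

Thus $\K$ may be a convex polyhedron, a flat screen, or a star-shaped set with cusps
or with a fractal boundary. We do not claim that a Lagrangian is necessary for global
existence, and we do not treat quasilinear systems or Neumann boundary conditions.

Two estimates take the place of boundary regularity in the proof of Theorem
\ref{thm2}. The first bounds the solution in a norm of Kato type. It gives
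\begin{equation}\label{key}
\int|\nabla\partial_t^ku|^2\phi^2\,dx\lesssim
\Bigl(\sum_{j\le k+2}\|\partial_t^ju\|_\infty\Bigr)^2\|\phi\|_{H^1}^2,
\qquad\phi\in H^1_0(\ext),
\end{equation}
with a constant that is independent of the obstacle. The second is an energy
inequality for the time derivatives $w=\partial_t^ku$. The usual one produces the
integral of $\nabla u\cdot\nabla w\,\partial_tw$, which \eqref{key} does not control.
For the energy associated with the second variation of $L$, every error term contains
at most two spatial gradients, and \eqref{key} suffices. Theorem \ref{thm1} shows
what can happen without such a cancellation: waves that travel parallel to an edge
are amplified by more than any power of their frequency.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\newsection{Main estimates on $\R_+\times\R^3$}
We begin with two pointwise bounds that will be used away from the obstacle. Both are
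variants of known estimates. We write $r=|x|$ and $\tau_\pm=\la t\pm r\ra$. The letter
$Z$ stands for any of the fields $\partial_\alpha$ and
$\Omega_{ij}=x_i\partial_j-x_j\partial_i$, and
\[|v|_m=\sum_{|\mu|\le m}|Z^\mu v|.\]
Throughout, $0<a<1/2$ and $\eta=a/3$.

The first bound is of the type introduced by John \cite{Jo}.

\begin{proposition}\label{free}
Let $v$ be smooth on $(-\infty,T]\times\R^3$ and vanish for $t\le0$. If, for some
fixed $R_1$,
\[|\Box v|\le\la r\ra^{-1}\tau_+^{-2+a}\tau_-^{-2a}+\mathbf 1_{\{r\le R_1\}}\la t\ra^{-1-a},\]
then $|v|\lesssim\tau_+^{-1}\tau_-^{-a}$, with a constant independent of $T$.
\end{proposition}

\begin{proof}
Call the majorant $h(t,r)$. Since the fundamental solution is positive,
\[|v(t,x)|\le\frac1{2r}\int_0^t\int_{|r-(t-s)|}^{r+t-s}\rho\,h(s,\rho)\,d\rho\,ds.\]
On the region of integration, $\xi=s+\rho$ lies in $[|t-r|,t+r]$ and
$|s-\rho|\le\xi$. For fixed $\xi$, the integral of $\rho h$ with respect to $s-\rho$
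is $O(\la\xi\ra^{-1-a})$. Hence
$|v|\lesssim r^{-1}\int_{|t-r|}^{t+r}\la\xi\ra^{-1-a}\,d\xi$. This gives the claim
when $r\ge\tau_+/4$. Otherwise $\tau_-\approx\tau_+$, and we use that the interval has
length at most $2r$.
\end{proof}

The null condition is used only in the next proposition. As in Katayama and Kubo
\cite{KK}, we estimate the derivative tangent to the light cone by integrating along
incoming rays. This avoids the scaling field and the boosts.

\begin{proposition}\label{null}
Let $u$ be a smooth solution of $\Box u=F(u,u')$ in $\{0\le t\le T,\ r\ge2\}$ whose
data vanish for $r>R$. If $|u|_{m+2}\le\kappa\,\tau_+^{-1+\eta}\tau_-^{-a}$ there, with
$\kappa\le1$, then
\[|F(u,u')|_m\lesssim\kappa^2r^{-1}\tau_+^{-2+a}\tau_-^{-2a}.\]
\end{proposition}

\begin{proof}
Put $\Psi=\kappa\tau_+^{-1+\eta}\tau_-^{-a}$ and
$\Lambda=\sum_{|\mu|\le m}|(\partial_t+\partial_r)(rZ^\mu u)|$. If $Q$ is a null form,
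then $ZQ(v,w)-Q(Zv,w)-Q(v,Zw)$ is a combination of null forms in $v$ and $w$. Also,
\[|Q(v,w)|\lesssim|\bar\partial v||w'|+|v'||\bar\partial w|,\qquad
\bar\partial=(\partial_t+\partial_r,\,r^{-1}\Omega).\]
As $r|\bar\partial Z^\mu u|\lesssim\Lambda+\Psi$ for $|\mu|\le m$, it follows that
\begin{equation}\label{nf}
r|F|_m\lesssim\Psi(\Lambda+\Psi).
\end{equation}
We now integrate the identity
\[(\partial_t-\partial_r)(\partial_t+\partial_r)(rZ^\mu u)=rZ^\mu F+r^{-1}\Delta_{S^2}Z^\mu u\]
along the segment $s\mapsto(s,(t+r-s)x/r)$, $0\le s\le t$. The right side is
$O(\Psi\Lambda+\Psi^2+r^{-1}\Psi)$. The weight $\tau_+$ is constant on the segment, and
the integrals over it satisfy
\[\int\Psi\,ds\lesssim\tau_+^{\eta-a}\le1,\qquad
\int\bigl(\Psi^2+r^{-1}\Psi\bigr)\,ds\lesssim\kappa\,\tau_+^{-1-a+2\eta}.\]
At $s=0$ we have $\Lambda\lesssim\kappa\mathbf 1_{\{t+r\le R\}}$. Gronwall's inequality
gives $\Lambda\lesssim\kappa\tau_+^{-1-a+2\eta}\le\tau_+^\eta\Psi$, and we insert this
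in \eqref{nf}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\newsection{Main estimates on $\R_+\times\ext$}
A rough obstacle will be approximated by smooth ones. In this section, except in Lemma
\ref{approx}, the obstacle $\K\subset\{|x|<1\}$ is therefore smooth. The point is that
{\em the constants do not depend on $\K$}, unless we say otherwise. Functions on $\ext$
are extended by zero.

Let $\G(x,y)$ be the Dirichlet Green function of $1-\Delta$ on $\ext$. It is symmetric,
and
\begin{equation}\label{green}
0\le\G(x,y)\le\frac{e^{-|x-y|}}{4\pi|x-y|}.
\end{equation}
We set
\begin{gather*}
\|H\|_\N=\sup_x\Bigl(\int\G(x,y)|H(y)|\,dy+\int_{|y-x|<1}|H(y)|\,dy\Bigr),\\
\|v\|_*=\sup_x\|v\|_{L^4(\{|y-x|<1\})}.
\end{gather*}
The Schwarz inequality and \eqref{green} show that
\begin{equation}\label{easy}
\|H_1H_2\|_\N^2\le\|H_1^2\|_\N\|H_2^2\|_\N,\qquad
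\|H\|_\N\lesssim\sup_x\|H\|_{L^2(\{|y-x|<1\})}.
\end{equation}
In particular, $\|v\|_\N+\|v^2\|_\N^{1/2}\lesssim\|v\|_*$. We also have
$\|v\|_*\lesssim\min(\|v\|_\infty,\|\nabla v\|_2)$ for $v\in H^1_0$.

The norm $\N$ is of Kato type; see \cite{AS}. Related norms were used for elliptic
equations with quadratic growth in the gradient in \cite{HMV}. The bound \eqref{k1}
below is an analytic version of the BMO estimate used for quadratic backward stochastic
equations in \cite{Te}.

\begin{lemma}\label{kato}
Let $v$ be smooth up to the boundary, vanish on $\partial\K$, and decay exponentially
along with its derivatives. Then
\begin{equation}\label{k1}
\|v\|_\infty\le\|(1-\Delta)v\|_\N,\qquad
\||\nabla v|^2\|_\N\lesssim\|v\|_\infty\|(1-\Delta)v\|_\N.
\end{equation}
Moreover, if $H$ is bounded and $\phi\in H^1_0(\ext)$, then
\begin{equation}\label{k2}
\int|H|\phi^2\,dx\le\|H\|_\N\|\phi\|_{H^1}^2.
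\end{equation}
\end{lemma}

\begin{proof}
Let $h=(1-\Delta)v$. The first bound holds because $v=\G h$. Next,
\[(1-\Delta)(v^2)=2vh-v^2-2|\nabla v|^2.\]
Applying $\G$ and using $v^2\ge0$, we get $\G(|\nabla v|^2)\le\|v\|_\infty\,\G|h|$.
Integrating the same identity against a cutoff $\zeta\ge0$ gives
$2\int\zeta|\nabla v|^2\le2\int\zeta vh+\int v^2\Delta\zeta$. These two inequalities and
the first bound prove the second bound in \eqref{k1}.

By Schur's test, with the weight $|H|^{1/2}$, the operator $|H|^{1/2}\G|H|^{1/2}$ has
norm at most $\|H\|_\N$ on $L^2$. It equals $SS^*$, where
$S=|H|^{1/2}(1-\Delta)^{-1/2}$, and \eqref{k2} follows.
\end{proof}

In the next three statements, $u$ is a solution of \eqref{main} that is smooth up to the
boundary and has bounded support on each finite time interval. We fix an integer
$n\ge20$ and put
\[N=2n-6,\qquad u_k=\partial_t^ku,\qquad M_m(t)=\sum_{k\le m}\|u_k(t,\cd)\|_\infty.\]
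We assume that
\begin{equation}\label{small}
M_n(t)\le\delta,\qquad 0\le t\le T,
\end{equation}
where $\delta>0$ is sufficiently small, depending only on $n$ and the equation. By a
{\em monomial} we mean an expression
\begin{equation}\label{mono}
c(u)\,u_{l_1}\cdots u_{l_j}\,\partial_\alpha u_{i_1}\,\partial_\beta u_{i_2},
\qquad j\ge0,\quad l_1,\dots,l_j\ge1,
\end{equation}
where $c$ is smooth and the labels of the components are suppressed. It has $j+2$
factors. We call the last two of them differentiated, and we call
$l_1,\dots,l_j,i_1,i_2$ the indices.

\begin{proposition}\label{elliptic}
Let $x_k=\|u_k\|_\infty+\||u_k'|^2\|_\N^{1/2}$. For $0\le t\le T$ and $m\le N$,
\begin{equation}\label{ell}
\sum_{k\le m}x_k\lesssim\sum_{k\le m+2}\|u_k\|_*,\qquad
\sum_{k\le m}\|\partial_t^kF\|_\N\lesssim M_n\sum_{k\le m}x_k.
\end{equation}
\end{proposition}

\begin{proof}
We use the equation in the form $(1-\Delta)u_k=u_k-u_{k+2}+\partial_t^kF$. Write
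$s_m=\sum_{k\le m}\|u_k\|_*$. When $k=0$, we have $|F|\lesssim|u'|^2$, so \eqref{easy},
\eqref{k1}, and \eqref{small} give
\[\|(1-\Delta)u\|_\N\lesssim s_2+\delta\|(1-\Delta)u\|_\N.\]
We absorb the last term and use \eqref{k1} again to see that $x_0\lesssim s_2$. Hence
also $\|F\|_\N\lesssim x_0^2\lesssim M_nx_0$.

Let $1\le k\le N$, and assume the result for $m<k$. The function $\partial_t^kF$ is a sum
of monomials whose indices add up to $k$. By \eqref{easy}, the $\N$ norm of \eqref{mono}
is $O(x_{l_1}\cdots x_{l_j}x_{i_1}x_{i_2})$. All of the indices, with at most one
exception, are at most $k/2\le n-3$. By the inductive hypothesis, the corresponding
factors are $O(M_n)$. This proves the second bound for $m=k$. Then \eqref{k1} gives
$x_k\lesssim s_{k+2}+\delta\sum_{i\le k}x_i$, and the first bound follows.
\end{proof}

Note that \eqref{key} is a consequence of \eqref{k2} and \eqref{ell}. We turn to the
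energy inequality. Commuting only with $\partial_t$ is customary for boundary value
problems; see \cite{DH} and \cite{ST}. What has to be verified here is that no bound for
$\nabla u$ in $L^\infty$ is needed.

\begin{proposition}\label{energy}
Suppose that \eqref{main} is variational, and let
$E(t)=\sum_{k\le N}\|u_k'(t,\cd)\|_2$. Then
\[E(t)\lesssim E(0)\exp\Bigl(C\int_0^tM_n(s)\,ds\Bigr),\qquad0\le t\le T.\]
\end{proposition}

\begin{proof}
After a linear change of the unknowns, $G(0)$ is the identity. We may also take $B(0)=0$,
since a constant $B$ does not contribute to the equations. Writing $L=L(u,p)$, these
equations are $\partial_\alpha L_{p_\alpha}=L_u$. The energy
$\int(L_{p_0}\cdot\partial_tu-L)\,dx$ is conserved, and it is comparable to $\|u'\|_2^2$.

Now fix $1\le k\le N$ and put $w=u_k$. Let $\LL(t,x;w,w')$ be one half of the Hessian of
$L$ at $(u,u')$, regarded as a quadratic form in $(w,w')$. Let $\dot\LL$ be the form
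obtained by differentiating its coefficients in $t$, and set
$e=\LL_{p_0}\cdot\partial_tw-\LL$. Since $\partial_tw$ vanishes on the boundary,
\begin{equation}\label{id}
\frac d{dt}\int e\,dx=
\int\Bigl((\partial_\alpha\LL_{p_\alpha}-\LL_w)\cdot\partial_tw-\dot\LL\Bigr)\,dx.
\end{equation}
By the chain rule, $\partial_t^kL_{p_\alpha}=\LL_{p_\alpha}+S^\alpha$ and
$\partial_t^kL_u=\LL_w+S$. Since $L$ is quadratic in $p$, the remainder $S$ is a sum of
monomials, and $S^\alpha$ is a sum of similar expressions with one differentiated factor
and at least one other factor. In each of them the indices add up to $k$ and are at most
$k-1$. The equation says that
$\partial_\alpha\LL_{p_\alpha}-\LL_w=S-\partial_\alpha S^\alpha$. We substitute this in
\eqref{id} and integrate by parts, first in $x$ and then in $t$. With $i$ running over
$1,2,3$, the result is
\begin{equation}\label{id2}
\frac d{dt}\int\bigl(e-S\cdot w-S^i\cdot\partial_iw\bigr)\,dx
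=-\int\bigl(\dot\LL+\partial_tS\cdot w+\partial_tS^\alpha\cdot\partial_\alpha w\bigr)\,dx.
\end{equation}

The integrand on the left is $\frac12|w'|^2+O(|u||w'|^2)$ plus a sum of monomials, and the
integrand on the right is a sum of monomials. Each of these monomials has at least three
factors. All of its indices are at most $k$, and at most two of them exceed $(k+1)/2$. We
claim that each has $L^1$ norm $O(M_nE^2)$.

Call two factors with the largest indices high, and call the others low. A low factor has
index $i\le n-3$, so that $x_i\lesssim M_n$ by \eqref{ell}. A high differentiated factor has
$L^2$ norm at most $E$. There are exactly as many high undifferentiated factors $u_l$ as
there are low differentiated factors $\partial_\alpha u_i$, and we pair them off. Since
$1\le l\le N$, \eqref{k2} gives
\[\|u_l\,\partial_\alpha u_i\|_2\le x_i\|u_l\|_{H^1}\lesssim M_nE.\]
We have now placed two functions in $L^2$. The remaining factors are low and
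undifferentiated, and they are $O(M_n)$ in $L^\infty$. As there is at least one low factor,
the claim follows.

Add the integrals on the left of \eqref{id2}, for $1\le k\le N$, to the conserved energy. By
the claim and \eqref{small}, the sum is comparable to $E^2$, and its derivative is
$O(M_nE^2)$. Gronwall's inequality finishes the proof.
\end{proof}

Spatial derivatives will be recovered only away from the obstacle.

\begin{lemma}\label{interior}
Let $U'\Subset U\Subset\ext$ be open sets. For $0\le t\le T$ and $m\le N$,
\begin{equation}\label{int}
\sum_{|\mu|\le m}\|\partial_{t,x}^\mu u\|_{L^\infty(U')}\le
C_{U,U'}\sum_{k\le m+2}\|u_k\|_{L^\infty(U)}.
\end{equation}
In addition, $\|\nabla u\|_\infty\le C_\K$, where this last constant depends on $\K$ but
not on $T$.
\end{lemma}

\begin{proof}
Put $y_m=\sum_{k\le m}\|u_k\|_{L^\infty(U)}$. We start from the standard estimate
\begin{equation}\label{grad}
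|\nabla u(x)|\le C\Bigl(\rho^{-1}\sup_{|x'-x|<\rho}|u(x')|+\rho\sup_{|x'-x|<\rho}|\Delta u(x')|\Bigr)
\end{equation}
and from the bound $|\Delta u|\lesssim|\nabla u|^2+y_2$ in $U$. Let
$d(x)=\min(1,\operatorname{dist}(x,\partial U))$ and $\Lambda=\sup_Ud|\nabla u|$. Taking
$\rho=\sigma d(x)$, with $\sigma\le1/2$, we obtain
\[\Lambda\le C_1\bigl(\sigma^{-1}y_0+\sigma\Lambda^2+y_2\bigr),\]
where $C_1$ does not depend on $U$. We choose $\sigma=\min(1/2,(2C_1\Lambda)^{-1})$. If
$8C_1^2\delta\le1$, it follows that $\Lambda\lesssim y_2$.

Since $u$ vanishes on $\partial\K$, \eqref{grad} holds up to the boundary, with an absolute
constant, as long as $\rho$ is at most some $\rho_0(\K)\le1$. Indeed, the boundary is nearly
flat at such scales. The same argument with $d\equiv\rho_0$ gives
$\rho_0\|\nabla u\|_\infty\lesssim M_2$, which is the second assertion.

The rest is a linear bootstrap, in which we shrink $U$ finitely many times. For
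$k\le N$, induction on $k$ and the form of $\partial_t^kF$ give
$|\Delta u_k|\lesssim|\nabla u_k|+y_{k+2}$, and hence
$\|u_k\|_{C^{1,1/2}}\lesssim y_{k+2}$. Thus
\begin{equation}\label{holder}
\|\partial^\mu u\|_{C^{0,1/2}}\lesssim y_{|\mu|+2}
\end{equation}
when $\partial^\mu$ contains at most one spatial derivative. For the general case we induct
on $|\mu|$ and, for fixed $|\mu|$, on the number of spatial derivatives. We apply Schauder's
estimate to $\Delta\partial^\nu u=\partial^\nu\partial_t^2u-\partial^\nu F$, where
$|\nu|=|\mu|-2$. In each term of $\partial^\nu F$, every factor has order less than $|\mu|$.
All but at most one have order at most $|\mu|/2\le n-3$, and these are bounded by
\eqref{small} and the inductive hypothesis. So \eqref{holder} holds for all $|\mu|\le N$.
\end{proof}

It remains to discuss linear decay. We first relate \eqref{LD} for a rough obstacle to the
same estimate for its approximations.

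\begin{lemma}\label{approx}
Let $\K\subset\{|x|<1\}$ be compact, and let $\K_j\subset\{|x|<1\}$ be smooth compact sets
that decrease to $\K$. If $\K$ satisfies \eqref{LD} and $T<\infty$, then for all large $j$ the
obstacle $\K_j$ satisfies \eqref{LD} for $0\le t\le T$, with $C_0+1$ in place of $C_0$.
Moreover, if $\K$ is star-shaped with respect to the origin, then it satisfies \eqref{LD} with
$D=0$ and an absolute constant $C_0$.
\end{lemma}

\begin{proof}
Let $W$ and $W_j$ be the solution operators $H\mapsto w$ for $\K$ and $\K_j$, acting from
$L^2([0,1]\times\{|x|\le4\})$ to $C([0,T];L^2(\R^3))$. Suppose that $H_j\rightharpoonup H$.
The functions $W_jH_j$ have bounded energy and uniformly bounded support, so they form a
precompact set. Any limit lies in $L^\infty H^1_0(\ext)$, has finite energy and vanishing
data, and solves $\Box w=H$ in $\ext$. It therefore equals $WH$. In the same way,
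$WH_j\to WH$. It follows that $\|W_j-W\|\to0$. Since $\|H\|_2\le\|\partial_t^DH\|_2$, this
proves the first assertion.

A star-shaped compact set has the form $\{r\omega:0\le r\le h(\omega)\}$ with $h$ upper
semicontinuous. Approximating $h$ from above by smooth positive functions, we may take the
$\K_j$ to be strictly star-shaped. The theorem of Lax, Morawetz, and Phillips \cite{LMP}
states that a solution of the homogeneous Dirichlet problem outside of $\K_j$, with data
supported in $\{|x|\le6\}$, satisfies
\[\|w'(t,\cd)\|_{L^2(\{|x|<6\})}\le Ce^{-ct}\|w'(0,\cd)\|_2.\]
Here $C$ and $c>0$ are absolute. Indeed, the obstacle enters the polynomial decay estimate of
Morawetz \cite{Mo} only through a boundary term that is discarded, and the passage to
exponential decay uses only the conservation of energy and Huygens' principle. For each fixed
$j$, Poincar\'e's inequality shows that $w(t,\cd)\to0$ in $L^2(\{|x|<6\})$. Hence
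$w(t,\cd)=-\int_t^\infty\partial_sw\,ds$ there, and $w$ itself decays exponentially, with
absolute constants. By Duhamel's principle, \eqref{LD} holds for the $\K_j$ uniformly in $j$,
and we let $j\to\infty$.
\end{proof}

The nonlinearity need not be bounded in $L^2$ uniformly in the obstacle. We therefore extend
the decay estimate to forcing terms in $\N$. The obstacle is again smooth.

\begin{proposition}\label{local}
Assume that \eqref{LD} holds for $0\le t\le T$. Let $z$ be a smooth solution of the Dirichlet
problem for $\Box z=H$ that vanishes for $t\le0$, where $H$ is supported in $\{|x|\le3\}$. If
\[\sum_{k\le m+D+4}\|\partial_t^kH(t,\cd)\|_\N\le\la t\ra^{-1-a},\qquad t\le T,\]
then
\[\sum_{k\le m}\|\partial_t^kz(t,\cd)\|_{L^\infty(\{|x|<5\})}\lesssim\la t\ra^{-1-a},\qquad t\le T,\]
with a constant that depends only on $m$, $a$, $D$, and $C_0$.
\end{proposition}

\begin{proof}
Let $y=\G H$, and let $\chi\in C_0^\infty(\{|x|<4\})$ equal one for $|x|\le3$. By \eqref{k1},
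the norms $\|\partial_t^ky\|_\infty$ and $\|\nabla\partial_t^ky\|_{L^2(\{|x|<4\})}$ are
$O(\la t\ra^{-1-a})$ for $k\le m+D+4$. It thus suffices to estimate $w=z-\chi y$, which solves
\[\Box w=\chi(y-\partial_t^2y)+[\Delta,\chi]y.\]
The right side and its first $m+D+2$ time derivatives are $O(\la t\ra^{-1-a})$ in $L^2$. We
extend it past $t=T$, which does not change $w$ for $t\le T$, and we split it smoothly into
pieces supported in time intervals of length at most one. Applying \eqref{LD} to each piece
and to its time derivatives, and summing, we get
\[\sum_{k\le m+2}\|\partial_t^kw(t,\cd)\|_{L^2(\{|x|<6\})}\lesssim\la t\ra^{-1-a}.\]
Finally, let $\zeta\in C_0^\infty(\{|x|<6\})$ equal one for $|x|\le5$. By \eqref{k1} and
\eqref{easy}, $\|\zeta\partial_t^kw\|_\infty\lesssim\|(1-\Delta)(\zeta\partial_t^kw)\|_2$. For
$k\le m$, the right side is $O(\la t\ra^{-1-a})$, by the equation and by interior estimates on
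the support of $\nabla\zeta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\newsection{Proof of Theorem \ref{thm2}}
By Lemma \ref{approx}, we may assume that $\K$ satisfies \eqref{LD}. We fix $n\ge20$ so large
that
\begin{equation}\label{n}
\frac{5(D+10)}{n-13}\le\eta,
\end{equation}
and we put $N=2n-6$ and $n'=n+D+10$. Note that $n'\le N-7$.

Choose smooth obstacles $\K_j$ decreasing to $\K$, and fix $T_0<\infty$. Let $j$ be so large
that $\K_j$ is disjoint from the support of the data and satisfies \eqref{LD} on $[0,T_0]$ with
constant $C_0+1$. By the standard local theory (see, e.g., \cite{KSS2}), the problem outside of
$\K_j$ has a smooth solution $u$, supported in $r\le t+R$, which can be continued as long as
$u$ and $u'$ remain bounded. Suppose that it exists on $[0,T]$, where $T\le T_0$, and that on
this interval
\begin{equation}\label{boot}
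M_n(t)\le A\e\la t\ra^{-1},\qquad
|u|_n\le A\e\,\tau_+^{-1}\tau_-^{-a}\quad\text{for }r\ge2.
\end{equation}
We shall prove that, if $A\ge1$, $A^2\e\le1$, and $A\e$ is small enough, then \eqref{boot}
holds with $A$ replaced by a constant $C$. Here and in what follows, the constants are
independent of $A$, $j$, $T$, and $T_0$.

We first obtain crude bounds for many derivatives. By \eqref{data} and the equation,
$E(0)\lesssim\e$. Proposition \ref{energy} then gives $E(t)\lesssim\e\la t\ra$. Since
$\|u_k\|_*\lesssim\|\nabla u_k\|_2$, it follows from Proposition \ref{elliptic} and Lemma
\ref{interior} that
\begin{equation}\label{high1}
E(t)+M_{N-2}(t)+\sup_{2\le r\le4}|u|_{N-4}\lesssim\e\la t\ra.
\end{equation}
Fix a smooth function $\beta(x)$ that vanishes for $r\le2$ and equals one for $r\ge3$. As in,
e.g., \cite{MS3}, we handle the rotations by passing to the equation
\[\Box(\beta Z^\mu u)=\beta Z^\mu F-[\Delta,\beta]Z^\mu u\]
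on all of $\R^3$. For $r\ge2$ and $|\mu|\le N-5$ we have
$|Z^\mu F|\lesssim A\e\la t\ra^{-1}|u'|_{N-5}$. Indeed, in each term all factors but the one of
highest order are controlled by \eqref{boot}. If that factor is $Z^\nu u$ with $|\nu|\ge1$, we
bound it by $Cr|u'|_{|\nu|-1}$, and one of the two factors containing $u'$ absorbs the weight
$r$. By the energy inequality and \eqref{high1}, the quantity
$\mathcal E(t)=\sum_{|\mu|\le N-5}\|(\beta Z^\mu u)'(t,\cd)\|_2$ satisfies
\[\mathcal E(t)\lesssim\e+\int_0^t\Bigl(A\e\la s\ra^{-1}\mathcal E(s)+\e\la s\ra\Bigr)\,ds.\]
Hence $\mathcal E(t)\lesssim\e\la t\ra^2$. Sobolev's lemma, \eqref{high1}, and the support of
$u$ now give
\begin{equation}\label{high2}
|u|_{N-7}\lesssim|u|+r|u'|_{N-8}\lesssim\e\la t\ra^3,\qquad r\ge2.
\end{equation}
For $t\le1$, the bounds \eqref{high1} and \eqref{high2} already contain the desired
improvement. We may thus assume that $T>1$.

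We next interpolate between these bounds and \eqref{boot}. For $r\ge2$, the quantity $|u|_m$ is
uniformly equivalent to the size of the $m$-jet of $u$ in the polar variables $(t,r,\omega)$.
We apply the interpolation inequality for $C^m$ norms on the sets $I\times[r,r+1]\times S^2$,
where $I\subset[0,T]$ has length one. The ratio of the bound in \eqref{high2} to the one in
\eqref{boot} is $O(\tau_+^5)$, and the interpolation exponent is
$(n'-n)/(N-7-n)=(D+10)/(n-13)$. For $M_{n'}$ we interpolate in $t$ alone. In view of
\eqref{n}, we obtain
\begin{equation}\label{mid}
M_{n'}(t)\lesssim A\e\la t\ra^{-1+\eta},\qquad
|u|_{n'}\lesssim A\e\,\tau_+^{-1+\eta}\tau_-^{-a}\quad\text{for }r\ge2.
\end{equation}
Since $A^2\e\le1$ and $-2+\eta\le-1-a$, Propositions \ref{elliptic} and \ref{null} then yield
\begin{equation}\label{F}
\begin{gathered}
\sum_{k\le n'-2}\|\partial_t^kF\|_\N\lesssim\e\la t\ra^{-1-a},\\
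|F|_{n'-2}\lesssim\e\,r^{-1}\tau_+^{-2+a}\tau_-^{-2a}\quad\text{for }r\ge2.
\end{gathered}
\end{equation}

We can now recover the decay. Let $\theta(t)$ be smooth, with $\theta=0$ for $t\le1/2$ and
$\theta=1$ for $t\ge1$, and set
\[\tilde F=\Box(\theta u)=\theta F+2\theta'\partial_tu+\theta''u.\]
The last two terms are supported in $\{t\le1,\ r\le R+1\}$, where they are controlled by
\eqref{high1} and \eqref{high2}. Let $v$ be the solution of $\Box v=\beta\tilde F$ in $\R^3$ that
vanishes for $t\le0$. By \eqref{F} and Proposition \ref{free},
\begin{equation}\label{v}
|v|_{n'-2}\lesssim\e\,\tau_+^{-1}\tau_-^{-a}.
\end{equation}
The function $z=\theta u-\beta v$ satisfies the Dirichlet condition, and
\[\Box z=(1-\beta^2)\tilde F+[\Delta,\beta]v.\]
The right side is supported in $r\le3$. By \eqref{F} and \eqref{v}, its time derivatives of order
up to $n'-3=(n+3)+D+4$ are $O(\e\la t\ra^{-1-a})$ in $\N$. Proposition \ref{local} and \eqref{v}
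therefore show that
\begin{equation}\label{near}
\sum_{k\le n+3}\|u_k(t,\cd)\|_{L^\infty(\{r<5\})}\lesssim\e\la t\ra^{-1-a}.
\end{equation}
By Lemma \ref{interior}, $|u|_{n+1}\lesssim\e\la t\ra^{-1-a}$ for $2\le r\le3$. This and
\eqref{F} allow us to apply Proposition \ref{free} once more, now to
\[\Box(\beta\theta u)=\beta\tilde F-\theta[\Delta,\beta]u\]
and to its $Z$ derivatives of order up to $n$. We conclude that
\begin{equation}\label{far}
|u|_n\lesssim\e\,\tau_+^{-1}\tau_-^{-a},\qquad r\ge2.
\end{equation}
Together, \eqref{near} and \eqref{far} are the promised improvement of \eqref{boot}.

We now fix $A$ large and then $\e_0$ small. By continuity, \eqref{boot} holds for as long as the
solution exists in $[0,T_0]$. The second assertion of Lemma \ref{interior} then bounds $u'$, so
the solution exists on all of $[0,T_0]$.

Call this solution $u^{(j)}$, and extend it by zero. By \eqref{high1} and the support property,
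$\partial_t^ku^{(j)}$ is bounded in $L^\infty([0,T_0];H^1_0(\ext))$ for $k\le N$. By Lemma
\ref{interior}, $u^{(j)}$ is bounded in $C^3$ on compact subsets of $[0,T_0]\times\ext$. Letting
$j$ and $T_0$ tend to infinity along a diagonal sequence, we obtain a limit in $C^2_{\rm loc}$.
It is a global strong solution of \eqref{main}, and it satisfies \eqref{decay} by \eqref{near}
and \eqref{far}.

It remains to prove uniqueness. If $\tilde u$ is another strong solution, then
$t\mapsto\tilde u(t,\cd)$ is continuous in $L^\infty$. As $|u|\le C\e$, it suffices to work on a
short interval at whose left endpoint the Cauchy data agree and on which
$|u|,|\tilde u|\le\delta$. We claim that either solution satisfies
\begin{equation}\label{form}
\||u'|\phi\|_2\le C\delta\|\nabla\phi\|_2+C'\|\phi\|_2,\qquad
\||\partial_tu'|\phi\|_2\le C'\|\phi\|_{H^1},\qquad\phi\in H^1_0,
\end{equation}
where $C'$ may depend on the solution. We may take $\phi\in C_0^\infty(\ext)$. Functions in
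$H^1_0\cap L^\infty$ are admissible test functions, since $F$ and $\partial_tF$ are integrable.
Testing $\Delta u=\partial_t^2u-F$ against $u\phi^2$ gives
\[\int|\nabla u|^2\phi^2\,dx\le
\int\Bigl(2\delta|\nabla u||\phi||\nabla\phi|+\delta\bigl(|\partial_t^2u|+C|u'|^2\bigr)\phi^2\Bigr)\,dx.\]
As $\partial_tu\in L^\infty$, $\partial_t^2u\in L^2$, and
$\|\phi\|_4\lesssim\|\phi\|_2^{1/4}\|\nabla\phi\|_2^{3/4}$, the first bound follows. The second
follows in the same way if we test the differentiated equation against $\phi^2\partial_tu$ and use
the first bound, the Schwarz inequality, and the facts that $\partial_t^2u\in L^6$ and
$\partial_t^3u\in L^2$.

The difference $w=u-\tilde u$ solves $\partial_\alpha\LL_{p_\alpha}=\LL_w$, where $\LL$ is now one
half of the average of the Hessian of $L$ over the segment joining $(u,u')$ to
$(\tilde u,\tilde u')$. Since $w$ and $\partial_tw$ lie in $H^1_0\cap L^\infty$, the identity
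\eqref{id} is valid. By \eqref{form},
\[\int e\,dx\ge\tfrac14\|w'\|_2^2-C'\|w\|_2^2,\qquad
\Bigl|\frac d{dt}\int e\,dx\Bigr|\le C'\bigl(\|w'\|_2^2+\|w\|_2^2\bigr).\]
Gronwall's inequality shows that $w=0$, and the proof is complete.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\newsection{Proof of Theorem \ref{thm1}}
We first produce a linear wave whose gradient is singular along an edge. We then test a supposed
solution against asymptotic solutions of the adjoint equation, in the manner of Lax \cite{La} and
H\"ormander \cite{Ho}.

Choose an edge of $\K$ that is not parallel to the $x_1$-axis, and let $\mathbf e$ be its
direction. We move the origin to an interior point of this edge, so that now
$\K\subset\{|x|<2\}$. Write $x=y+z\mathbf e$ with $y\perp\mathbf e$, and let $(\rho,\vartheta)$ be
suitable polar coordinates for $y$. By convexity, there is a $\nu\in(1/2,1)$ so that $\ext$
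contains the wedge $\{\rho>0,\ |\vartheta|<\pi/(2\nu)\}$ and coincides with it near the origin. Put
$\sigma(y)=\rho^\nu\cos\nu\vartheta$. By our choice of the edge, the wedge contains a unit vector
$y_*\perp\mathbf e$ with $\partial_1\sigma(y_*)\ne0$.

Let $g_1\in C_0^\infty(\ext)$ be nonnegative, not identically zero, and supported at distance
greater than $4$ from $\K$. Let $v$ solve the Dirichlet problem for $\Box v=0$ with data $(0,g_1)$.
The energy of each $\partial_t^jv$ is conserved. Since \eqref{green} is valid for any open set, each
$\partial_t^jv$ is bounded. Interior estimates for $\Delta\partial_t^jv=\partial_t^{j+2}v$ then give
\begin{equation}\label{poly}
|\partial^\mu v(t,x)|\le C_\mu\min(1,\operatorname{dist}(x,\K))^{-|\mu|}.
\end{equation}

Near the origin, difference quotients show that all of the functions $\partial_t^j\partial_z^lv$ are
bounded in $H^1$, uniformly in $t$. Thus, for fixed $(t,z)$, the function
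$\Delta_yv=(\partial_t^2-\partial_z^2)v$ is locally bounded in $L^p_y$ for every finite $p$, and so
are its derivatives in $t$ and $z$. We use the following case of the corner expansion
\cite[Section 4.4]{Gr}. Suppose that $p>2$ and $1-1/p<\nu$. Then an $H^1$ function on the planar
sector, which vanishes on the sides and whose Laplacian is in $L^p$, is near the vertex the sum of a
multiple of $\sigma$ and a $W^{2,p}$ function. Both are bounded in terms of these two norms. Applying
this to $v$, $\partial_tv$, and $\partial_zv$, we find that near the origin, uniformly in $t$,
\begin{equation}\label{exp}
v=k(t,z)\sigma(y)+O(\rho),\qquad v'=k(t,z)\sigma'(y)+O(1),
\end{equation}
where $k$ is Lipschitz and $\sigma'$ is the space-time gradient of $\sigma$.

We claim that $k(t_0,0)\ne0$ for some $t_0>0$. The function $h=\int_0^\infty e^{-t}v\,dt$ solves
$(1-\Delta)h=g_1$ with the Dirichlet condition, so it is positive in $\ext$. If the claim were false,
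then $h=O(\rho)$ on $\{z=0\}$. Choose $\nu<\nu_1<\nu_2<1$ and a small $z_0>0$. The function
\[\rho^{\nu_2}\cos(\nu_1\vartheta)\cos\bigl(\pi z/(2z_0)\bigr)\]
is a subsolution of $1-\Delta$ in $\{0<\rho<\rho_0,\ |\vartheta|<\pi/(2\nu_1),\ |z|<z_0\}$ if $\rho_0$
is small. It vanishes on the boundary of this set except where $\rho=\rho_0$, and that part of the
boundary is a compact subset of $\ext$. By the maximum principle, $h\ge c\rho^{\nu_2}$ when
$\vartheta=z=0$, a contradiction. This proves the claim. By finite propagation speed, $t_0>4$. We set
$T=t_0+1$.

We next choose the data. Let $\phi\ne0$ be a real smooth function supported in the unit ball. For a
sequence of small positive numbers $d_l$, put
\[p_l=d_ly_*-t_0\mathbf e,\qquad
g_2(x)=\sum_{l\ge1}d_l^{\,l}\,\phi\Bigl(\frac{x-p_l}{d_l^2}\Bigr)\cos(d_l^{-5}z),\qquad
g=(g_1,g_2,g_2).\]
We take $d_l$ to decrease so quickly that
\begin{equation}\label{sparse}
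d_{l+1}\le d_l/4,\qquad d_l^{\,\nu-1}\ge l^2\log(1/d_l),\qquad C_l\,d_l\to0.
\end{equation}
Here the $C_l$ are the constants in \eqref{res} below, which do not depend on the sequence $(d_l)$. The
terms of the series have disjoint supports, and it converges in $C^\infty$. Since $t_0>4$, we have
$g\in C_0^\infty(\ext)$.

Suppose that, for some $0<\e\le1$, there is a finite energy solution of \eqref{bad} on $[0,T]$ with
data $(0,\e g)$. Then $u^1=\e v$, and each of the other two components is a solution $w$ of
\[\Box w=Yw,\qquad Y=\pm\e\bigl(\partial_tv\,\partial_1-\partial_1v\,\partial_t\bigr),\]
with data $(0,\e g_2)$. Both signs are available. The field $Y$ is divergence free in space-time, so
the adjoint operator is $P=\Box+Y$.

Fix a large $l$, and write $d=d_l$, $\lambda=d^{-5}$, and $m=l+14$. We work in the tube
\[\{0\le t\le T,\ |x-p_l-t\mathbf e|\le d^2\},\]
whose points are at distance at least $cd$ from $\K$. Define $\Phi$ there by
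\[(\partial_t+\partial_z)\Phi=\tfrac12Y(z-t)
=\pm\tfrac\e2\bigl(\partial_1v+(\partial_1z)\partial_tv\bigr),\qquad\Phi(0,\cd)=0.\]
By \eqref{poly},
\begin{equation}\label{Phi}
|\partial^\mu\Phi|\le C_\mu d^{-1-|\mu|}\le C_\mu d^{-2|\mu|},\qquad|\mu|\ge1.
\end{equation}
The axis of the tube passes through $z=0$ at time $t_0$. By \eqref{exp}, on a short time interval
following $t_0$, whose length is independent of $l$, the function $\Phi$ changes along the axis by at
least $c\e d^{\nu-1}$. By \eqref{sparse}, if $l$ is large there is thus a first time $t_1<T$ at which
$|\Phi|=m\log(1/d)$ on the axis. Moreover, $t_1>2d^2$, by \eqref{Phi}. We select the sign in $Y$, and
with it the component $w$, so that $\Phi$ is negative at this point. Using \eqref{Phi} again, we have in
the tube
\begin{equation}\label{size}
e^\Phi\lesssim d^{-m}\quad\text{for }0\le t\le t_1,\qquad
e^\Phi\lesssim d^{\,m}\quad\text{for }t_1-d^2\le t\le t_1.
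\end{equation}

Let $\tilde P=e^{-\Phi}Pe^\Phi$. By the definition of $\Phi$,
\[P\bigl(e^{i\lambda(z-t)+\Phi}b\bigr)
=e^{i\lambda(z-t)+\Phi}\bigl(-2i\lambda(\partial_t+\partial_z)b+\tilde Pb\bigr).\]
We take $b=\sum_{j=0}^{2m}\lambda^{-j}b_j$, where
\[b_0=\phi\Bigl(\frac{x-p_l-t\mathbf e}{d^2}\Bigr),\qquad
2i(\partial_t+\partial_z)b_{j+1}=\tilde Pb_j,\qquad b_{j+1}(0,\cd)=0.\]
Each $b_j$ is supported in the tube. By \eqref{poly}, \eqref{Phi}, and induction,
$|\partial^\mu b_j|\le C_{j,\mu}d^{-4j-2|\mu|}$. Hence
\[-2i\lambda(\partial_t+\partial_z)b+\tilde Pb=\lambda^{-2m}\tilde Pb_{2m}=O_m(d^{\,2m-4}).\]
Let $\zeta(t)$ equal one for $t\le t_1-d^2$ and vanish for $t\ge t_1$, with $|\zeta'|\lesssim d^{-2}$ and
$|\zeta''|\lesssim d^{-4}$. Set $\psi=\zeta e^{i\lambda(z-t)+\Phi}b$. By \eqref{size}, the terms of
$P\psi$ in which $\zeta$ is differentiated are $O_m(\lambda d^{\,m-2})$, and the remaining term is
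$O_m(d^{\,m-4})$. Therefore
\begin{equation}\label{res}
|P\psi|\le C_l\,d^{\,m-7}=C_l\,d^{\,l+7},
\end{equation}
where $C_l$ is independent of $d$ and $\e$.

The support of $\psi$ does not meet the obstacle, and $\psi$ vanishes near $t=T$. Testing the equation
for $w$ against $\psi$ thus gives
\[\e\int g_2\,\psi(0,x)\,dx=\int_0^T\!\!\int w\,P\psi\,dx\,dt.\]
The real part of the left side is
\[\e\,d^{\,l}\int\phi\Bigl(\frac{x-p_l}{d^2}\Bigr)^2\cos^2(\lambda z)\,dx\ge c\,\e\,d^{\,l+6}.\]
Comparing this with \eqref{res}, we obtain
\[c\,\e\le C_l\,d_l\sup_{0\le t\le T}\|u(t,\cd)\|_2\]
for all large $l$, with $c>0$ independent of $l$. This contradicts \eqref{sparse} and completes the
proof.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
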